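\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\DP}{\mathsf{D}_\Phi}
\newcommand{\MI}{\mathsf{MI}_\Phi}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}

\title{A Maximum Principle for the Contraction of $\Phi$-Mutual Information
along the Langevin Dynamics and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang, Mitra and Wibisono showed that, for a strongly log-concave target, the
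$\Phi$-mutual information between the starting point and the current iterate
decays exponentially along the Langevin dynamics, the Unadjusted Langevin
Algorithm and the Proximal Sampler, once some iterate satisfies a $\Phi$-Sobolev
inequality. Their proof carries this inequality along the whole trajectory. We
give a shorter proof of all three results, with the same or better constants,
which uses the inequality only at the iterate where it is assumed. If the
required strong data processing inequality failed, then at the noise level and
input where it fails the most, the two first-order conditions would contradict
the $\Phi$-Sobolev inequality. With this lemma, each chain reduces to a geometric
sum. We assume that $1/\Phi''$ is concave. This is a hypothesis of the results on
which the original proof rests, and we show by example that it cannot be dropped
from any of the three theorems.
\end{abstract}

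\noindent\textbf{Keywords:} Langevin dynamics, unadjusted Langevin algorithm,
proximal sampler, $\Phi$-mutual information, strong data processing inequality,
maximum principle

\section{Introduction}

Markov chains are the standard tool for sampling from a density
$\nu\propto\exp(-f)$ on $\R^d$. A mixing time bound tells us when the law of a
single iterate is close to $\nu$. To extract several samples from one run, we
also need to know how far apart two iterates must be before they are nearly
independent.

\citet{LMW} answered this question for the Langevin dynamics, the Unadjusted
Langevin Algorithm (ULA) and the Proximal Sampler. They measure dependence by the
$\Phi$-mutual information, a family that contains the Shannon and chi-squared
mutual informations. Their main result consists of one theorem per chain: if
$\nu$ is strongly log-concave and some iterate satisfies a $\Phi$-Sobolev
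inequality, then from that iterate on, the information about the starting point
decays exponentially.

Their proof differentiates a $\Phi$-divergence along two copies of the chain and
applies a $\Phi$-Sobolev inequality at every instant, so it has to follow the
$\Phi$-Sobolev constant along the trajectory. This takes the $\Phi$-Sobolev
inequality for Gaussians, its stability under convolutions and Lipschitz maps
\citep{Chafai}, and a separate computation for each chain. The Proximal Sampler
further needs a time-reversed diffusion and the preservation of strong
log-concavity by the heat flow. In this paper we show that all of these
ingredients can be removed. Other related work is discussed in
Appendix~\ref{app:related}.

\paragraph{Contributions.}
We derive Theorems 1--3 of \citet{LMW} from a single lemma about adding Gaussian
noise (Lemma~\ref{lem:main}). They appear below as Theorem~\ref{thm:LD} for the
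Langevin dynamics, Theorem~\ref{thm:ULA} for ULA, and Theorem~\ref{thm:PS}, with a
sharper constant, for the Proximal Sampler. The only facts about divergences that
we quote are the ordinary data processing inequality and lower semicontinuity.

One point about $\Phi$ needs care. The arXiv version of \citet{LMW} states the
theorems for all twice-differentiable strictly convex $\Phi$. Its proofs, however,
use the $\Phi$-Sobolev inequality for Gaussians, which \citet{Chafai} establishes
under his hypothesis (H1), namely the concavity of $1/\Phi''$. We make this
hypothesis explicit. Without it all three statements are false
(Proposition~\ref{prop:counter}).

\subsection{Strong Data Processing via a Maximum Principle}

We begin with the same reduction as \citet{LMW}. Let $\rho$ be the law of the
iterate that satisfies the $\Phi$-Sobolev inequality, with constant $\beta$, and
let $\bP$ be the kernel of the later steps. It suffices to prove a strong data
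processing inequality, that is, a lower bound on the factor $\Lambda(\bP)$ by
which $\bP$ shrinks every $\Phi$-divergence to $\rho$. Our lemma says that if
$\bP$ is $\kappa$-Lipschitz, then appending Gaussian noise of variance $t$ raises
$\Lambda(\bP)$ by at least $\beta t/\kappa^2$.

To see why, suppose this fails, and choose the noise level $t$ and the input
density $h$ at which the failure is largest. Optimality in $t$ says that the
Fisher information of the output is small compared with the divergence of the
input. Optimality in $h$ expresses $\Phi'(h)$ through an average over the output,
so the Fisher information of the output controls that of $h$. Together they say
that $h$ violates the $\Phi$-Sobolev inequality of $\rho$. No other distribution
is ever required to satisfy a functional inequality.

\section{Preliminaries}

Throughout, $f$ is $C^2$ and $\nu\propto\exp(-f)$ is \emph{$\alpha$-strongly
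log-concave}, meaning $\nabla^2f\succeq\alpha I$ with $\alpha>0$. It is
\emph{$L$-smooth} if also $\nabla^2f\preceq LI$. We write $\varphi_t$ for the
density of $\N(0,tI)$ and $\bH_t$ for the Markov kernel that adds independent
$\N(0,tI)$ noise. The product $\bP\bQ$ means $\bP$ followed by $\bQ$.

Except in Proposition~\ref{prop:counter}, $\Phi\colon[0,\infty)\to\R$ is
continuous with $\Phi(1)=0$, it is twice differentiable with $\Phi''>0$ on
$(0,\infty)$, and
\begin{equation}\label{eq:H1}
1/\Phi''\ \text{ is concave on }(0,\infty).
\end{equation}
Examples are $x\log x$, $(x-1)^2$, and $x^p-1$ for $1<p\le2$. By \eqref{eq:H1},
$\Phi''$ is continuous and $\Phi''(x)\ge\Phi''(1)/x$ for $x\ge1$, so $\Phi$ grows
superlinearly.

\subsection{$\Phi$-Divergence and $\Phi$-Mutual Information}

\begin{definition}
The $\Phi$-divergence is $\DP(\mu\|\rho)=\E_\rho[\Phi(\mathrm d\mu/\mathrm d\rho)]$
if $\mu\ll\rho$, and $+\infty$ otherwise. The $\Phi$-mutual information is
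$\MI(X;Y)=\E_{x\sim\rho^X}[\DP(\rho^{Y\mid X=x}\|\rho^Y)]$.
\end{definition}

We use two standard facts. The \emph{data processing inequality} states that
$\DP(\mu\bP\|\rho\bP)\le\DP(\mu\|\rho)$ for every kernel $\bP$
\citep[Chapter~7]{PW}. \emph{Lower semicontinuity} states that
$\DP(\mu\|\rho)\le\liminf_n\DP(\mu_n\|\rho_n)$ whenever $\mu_n\to\mu$ and
$\rho_n\to\rho$ weakly \citep[Lemma~9.4.3]{AGS}.

\subsection{$\Phi$-Sobolev Inequalities}

\begin{definition}
An absolutely continuous distribution $\rho$ satisfies a $\Phi$-Sobolev
inequality with constant $\beta>0$ if, for all smooth $h>0$ with $\E_\rho h=1$,
\begin{equation}\label{eq:PSI}
2\beta\,\E_\rho[\Phi(h)]\le\E_\rho\big[\Phi''(h)\,|\nabla h|^2\big].
\end{equation}
\end{definition}

One may take for $\beta$ the optimal constant, as \citet{LMW} do. Inequality
\eqref{eq:PSI} extends to Lipschitz $h$ bounded away from $0$ and $\infty$: the
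functions $h*\varphi_\epsilon/\E_\rho[h*\varphi_\epsilon]$ converge to $h$
uniformly, and their gradients converge boundedly and almost everywhere.

\subsection{The Three Markov Chains}

\paragraph{Langevin dynamics.}
This is the diffusion $\mathrm dX_t=-\nabla f(X_t)\D t+\sqrt2\D W_t$, where $W$ is
a standard Brownian motion.

\paragraph{Unadjusted Langevin Algorithm.}
With step size $\eta>0$, the update is
$X_{k+1}=X_k-\eta\nabla f(X_k)+\sqrt{2\eta}\,Z_k$, where the $Z_k\sim\N(0,I)$ are
independent.

\paragraph{Proximal Sampler.}
With step size $\eta>0$, the kernel is $\bH_\eta\bR_\eta$, where the
\emph{backward step} $\bR_s$ has transition density
\[
\bR_s(y,x)=\frac{\nu(x)\,\varphi_s(y-x)}{(\nu*\varphi_s)(y)}
\ \propto_x\ \exp\Big(-f(x)-\frac{|x-y|^2}{2s}\Big).
\]

\subsection{Lipschitz Kernels and Gaussian Noise}

Fix a distribution $\rho$. For a kernel $\bP$, let
\[
\Lambda(\bP)=\inf_{\mu\,:\,0<\DP(\mu\|\rho)<\infty}\
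\frac{\DP(\mu\|\rho)}{\DP(\mu\bP\|\rho\bP)}\ \in[1,\infty]
\]
be the reciprocal of its contraction coefficient. By data processing,
$\Lambda(\bP\bQ)\ge\Lambda(\bP)$. If $U\to X\to Y$ is a Markov chain with
$X\sim\rho$ and $Y\mid X\sim\bP(X,\cdot)$, then taking for $\mu$ the law of $X$
given $U$ and averaging over $U$ gives
\begin{equation}\label{eq:MI}
\MI(U;Y)\le\MI(U;X)/\Lambda(\bP).
\end{equation}

\begin{definition}
A kernel $\bP$ is $\kappa$-Lipschitz if there is a random $\kappa$-Lipschitz map
$F\colon\R^d\to\R^d$ such that $F(x)\sim\bP(x,\cdot)$ for every $x$.
\end{definition}

Lipschitz constants multiply under composition, and $\bH_t$ is $1$-Lipschitz. We
identify a deterministic map with its kernel. The following is our main lemma; we
prove it in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:main}
Suppose $\rho$ satisfies a $\Phi$-Sobolev inequality with constant $\beta$, and
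$\bP$ is $\kappa$-Lipschitz with $\kappa>0$. Then for all $T>0$,
\[
\Lambda(\bP\bH_T)\ \ge\ \Lambda(\bP)+\frac{\beta T}{\kappa^2}.
\]
\end{lemma}

Applying the lemma once for each addition of noise, we will obtain for all three
chains a bound of the form
\begin{equation}\label{eq:common}
\Lambda(\bP)\ \ge\ 1+\frac\beta\alpha\,(\kappa^{-2}-1)\ \ge\
\kappa^{-2}\min\Big\{1,\frac\beta\alpha\Big\},\qquad 0<\kappa\le1.
\end{equation}

\section{Convergence of $\Phi$-Mutual Information along Langevin Dynamics}

\begin{theorem}\label{thm:LD}
Let $\nu$ be $\alpha$-strongly log-concave and let $X_t$ follow the Langevin
dynamics. Suppose that for some $s>0$ the law of $X_s$ satisfies a $\Phi$-Sobolev
inequality with constant $\beta$. Then for all $t\ge s$,
\[
\MI(X_0;X_t)\le e^{-2\alpha(t-s)}\max\Big\{1,\frac\alpha\beta\Big\}\,\MI(X_0;X_s).
\]
\end{theorem}

No smoothness is assumed, so we pass through the implicit Euler scheme, whose
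steps are contractions for every step size.

\subsection{Proof of Theorem~\ref{thm:LD}}

Let $\rho$ be the law of $X_s$, let $T=t-s>0$, and let $\bP$ be the Langevin kernel
for time $T$. Put $\delta=T/n$. By strong convexity, the proximal map
$S=(\mathrm{id}+\delta\nabla f)^{-1}$ is $(1+\alpha\delta)^{-1}$-Lipschitz. For
$\bP_n=(\bH_{2\delta}S)^n$, Lemma~\ref{lem:main} gives
\[
\Lambda(\bP_n)\ge1+2\beta\delta\sum_{j=0}^{n-1}(1+\alpha\delta)^{2j}
=1+\frac\beta\alpha\cdot\frac{(1+\alpha\delta)^{2n}-1}{1+\alpha\delta/2}
\ \xrightarrow[n\to\infty]{}\ 1+\frac\beta\alpha\,(e^{2\alpha T}-1).
\]
Any solution $\xi$ of the Langevin dynamics satisfies
\[
\xi_{(j+1)\delta}=S\big(\xi_{j\delta}+\sqrt2\,(W_{(j+1)\delta}-W_{j\delta})+e_j\big),
\qquad
e_j=\int_{j\delta}^{(j+1)\delta}\!\big(\nabla f(\xi_{(j+1)\delta})-\nabla f(\xi_r)\big)\D r.
\]
The scheme $\bP_n$ is the same recursion without $e_j$, so it ends within
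$\sum_j|e_j|$ of $\xi_T$. This sum tends to $0$ almost surely, because
$r\mapsto\nabla f(\xi_r)$ is uniformly continuous on $[0,T]$. Hence
$\mu\bP_n\to\mu\bP$ weakly for every $\mu$. Lower semicontinuity now gives
\eqref{eq:common} with $\kappa=e^{-\alpha T}$, and \eqref{eq:MI} concludes. \qed

\section{Convergence of $\Phi$-Mutual Information along ULA}

\begin{theorem}\label{thm:ULA}
Let $\nu$ be $\alpha$-strongly log-concave and $L$-smooth, and let $X_k$ follow
ULA with step size $\eta\le1/L$. Suppose that for some $\ell\ge1$ the law of
$X_\ell$ satisfies a $\Phi$-Sobolev inequality with constant $\beta$. Then for all
$k\ge\ell$,
\[
\MI(X_0;X_k)\le(1-\alpha\eta)^{2(k-\ell)}\max\Big\{1,\frac\alpha\beta\Big\}\,
\MI(X_0;X_\ell).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:ULA}}

Let $\rho$ be the law of $X_\ell$, and put $n=k-\ell\ge1$ and $\gamma=1-\alpha\eta$.
The map $G=\mathrm{id}-\eta\nabla f$ is $\gamma$-Lipschitz, since
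$0\preceq\nabla G\preceq\gamma I$. If $\gamma=0$, then $G$ is constant and $X_k$ is
independent of $X_0$. Otherwise Lemma~\ref{lem:main} gives
\[
\Lambda\big((G\bH_{2\eta})^n\big)\ge1+2\beta\eta\sum_{j=1}^n\gamma^{-2j}
=1+\frac{2\beta\eta}{1-\gamma^2}\,(\gamma^{-2n}-1).
\]
As $1-\gamma^2\le2\alpha\eta$, this implies \eqref{eq:common} with
$\kappa=\gamma^n$, and \eqref{eq:MI} concludes. \qed

\section{Convergence of $\Phi$-Mutual Information along Proximal Sampler}

\begin{theorem}\label{thm:PS}
Let $\nu$ be $\alpha$-strongly log-concave and let $X_k$ follow the Proximal
Sampler with step size $\eta>0$. Suppose that for some $\ell\ge1$ the law of
$X_\ell$ satisfies a $\Phi$-Sobolev inequality with constant $\beta$. Then for all
$k\ge\ell$,
\[
\MI(X_0;X_k)\le\frac{\MI(X_0;X_\ell)}{1+\frac\beta\alpha\big((1+\alpha\eta)^{2(k-\ell)}-1\big)}
\le\frac{\MI(X_0;X_\ell)}{(1+\eta\min\{\alpha,\beta\})^{2(k-\ell)}}.
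\]
\end{theorem}

The last expression is the bound of \citet{LMW}. The middle one shows that a small
$\beta$ costs only a constant factor and does not slow the rate.

\subsection{Proof of Theorem~\ref{thm:PS}}

The backward step factors exactly into Lipschitz kernels and Gaussian noise, so
Lemma~\ref{lem:main} applies to it too. This yields the next lemma, which we prove
in Appendix~\ref{app:backward}.

\begin{lemma}\label{lem:back}
Let $\nu$ be $\alpha$-strongly log-concave.
\begin{itemize}
\item[(a)] For every $s>0$, the kernel $\bR_s$ is $(1+\alpha s)^{-1}$-Lipschitz.
\item[(b)] Under the assumptions of Lemma~\ref{lem:main},
$\Lambda(\bP\bR_\eta)\ge\Lambda(\bP)+\beta\eta(1+\alpha\eta)/\kappa^2$.
\end{itemize}
\end{lemma}

Let $\rho$ be the law of $X_\ell$, and put $n=k-\ell$ and $m=1+\alpha\eta$. The
kernel of the first $j$ iterations is $m^{-j}$-Lipschitz. So in the next iteration
the forward step raises $\Lambda$ by at least $\beta\eta m^{2j}$, and the backward
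step by at least $\beta\eta m^{2j+1}$. Therefore
\[
\Lambda\big((\bH_\eta\bR_\eta)^n\big)\ge1+\beta\eta(1+m)\sum_{j=0}^{n-1}m^{2j}
=1+\frac\beta\alpha\,(m^{2n}-1),
\]
and \eqref{eq:MI} gives the first inequality. For the second, put
$a=\min\{1,\beta/\alpha\}$. By convexity of $z\mapsto z^{2n}$, the right side is at
least $1-a+am^{2n}\ge(1-a+am)^{2n}=(1+a\alpha\eta)^{2n}$. \qed

\section{Discussion}

The proof separates the roles of the two assumptions. Strong log-concavity only
supplies Lipschitz constants, and the $\Phi$-Sobolev inequality is applied only to
$\rho$. Since random maps are allowed, Theorem~\ref{thm:ULA} also holds when each
step uses an independent random potential with the same bounds on its Hessian.

Condition \eqref{eq:H1} enters through one application of Jensen's inequality. The
following result, proved in Appendix~\ref{app:counter}, shows that it cannot be
omitted.

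\begin{proposition}\label{prop:counter}
Let $d=1$ and $\nu=\N(0,1)$. For each of Theorems~\ref{thm:LD}--\ref{thm:PS} there
is a strictly convex $\Phi\in C^2([0,\infty))$ with $\Phi(1)=0$ for which all the
hypotheses other than \eqref{eq:H1} hold, but the bound stated by \citet{LMW}
fails.
\end{proposition}

We do not know the exact class of $\Phi$ for which the three theorems hold.

\appendix

\section{Additional Related Works}\label{app:related}

For a single Gaussian channel, Lemma~\ref{lem:main} is the known bound
$\Lambda(\bH_t)\ge1+\beta t$; see \citet{CCSW}, \citet{KO} and \citet{MW}.
\citet{LZ} prove a converse for log-concave $\rho$, also under \eqref{eq:H1}. The
earlier proofs that we know for general $\Phi$ integrate de Bruijn's identity
against the Sobolev constant of the evolving reference distribution. The reduction
\eqref{eq:MI} is standard \citep{Raginsky}. Sums of noise variances divided by
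squared Lipschitz constants also govern privacy amplification by iteration
\citep{FMTT} and the reverse transport inequalities of \citet{AC}.

The use of an optimizer is borrowed. \citet{CMS} and \citet{CS} prove entropy
contraction from the Euler--Lagrange equation of an extremal function, and the
latter also restrict to functions bounded away from $0$ and $\infty$. They compare
Lipschitz norms, under curvature assumptions on a kernel and its adjoint.
\citet{FGJ} prove the Otto--Villani theorem by applying a log-Sobolev inequality to
an optimizer. What we add is the joint optimization over the input and the noise
level, which lets us compare Fisher informations with no assumption on the adjoint.
The combination of Cauchy--Schwarz with the concavity of $1/\Phi''$ in our last
step appears in \citet{Chafai}.

The Proximal Sampler and the Wasserstein contraction of its backward step, by a
coupling of Langevin dynamics, are due to \citet{LST}. Our factorization of the
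backward step is a discrete counterpart of the backward heat flow of \citet{CCSW}.

\section{Proof of Lemma~\ref{lem:main}}\label{app:main}

We may assume $\Lambda(\bP)<\infty$. Let $F$ be a random $\kappa$-Lipschitz map
realizing $\bP$. Take $X\sim\rho$ and $Z\sim\N(0,I)$ with $F,X,Z$ independent, and
set $Y_t=F(X)+\sqrt t\,Z$. Fix $M>1$ and $0<c<\beta/\kappa^2$, and let
\[
\lambda(t)=\Lambda(\bP)+ct,\qquad
\cH=\{h\in L^2(\rho):\ 1/M\le h\le M,\ \E_\rho h=1\}.
\]
For $h\in\cH$ and $t>0$, the densities of $\rho\bP\bH_t$ and $(h\rho)\bP\bH_t$ are
\[
p_t(y)=\E\big[\varphi_t(y-F(X))\big],\qquad
q_t(y)=\E\big[h(X)\,\varphi_t(y-F(X))\big].
\]
Their ratio $g_t=q_t/p_t$ is smooth, takes values in $[1/M,M]$, and satisfies
$g_t(Y_t)=\E[h(X)\mid Y_t]$. The input and output divergences are
$D(h)=\E\,\Phi(h(X))$ and $A(t,h)=\E\,\Phi(g_t(Y_t))$. We claim that
\begin{equation}\label{eq:claim}
\Psi(t,h):=A(t,h)-\frac{D(h)}{\lambda(t)}\le0\qquad\text{on }(0,T]\times\cH.
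\end{equation}

The claim implies the lemma. Given any density $h$ with $D(h)<\infty$, let
$\bar h_n$ be $h$ with its values on $\{h>n\}$ replaced by their $\rho$-average, and
let $h_n=(1-\frac1n)\bar h_n+\frac1n$. Then $h_n$ is bounded away from $0$ and
$\infty$, $h_n\to h$ in $L^1(\rho)$, and $D(h_n)\le D(h)$ by Jensen's inequality.
Since $M$ is arbitrary, \eqref{eq:claim} and lower semicontinuity give
$\Lambda(\bP\bH_T)\ge\lambda(T)$. Now let $c\uparrow\beta/\kappa^2$.

Suppose then that $\sup\Psi>0$.

\paragraph{Step 1: The supremum is attained.}
By data processing, $A(t,h)\le D(h)/\lambda(0)$, so $\Psi(t,h)\le ct\,D(h)$. As $D$
is bounded on $\cH$, a maximizing sequence stays away from $t=0$. The set $\cH$ is
weakly compact, so along a subsequence $t_n\to t>0$ and $h_n\to h\in\cH$ weakly.
The corresponding densities converge pointwise and are dominated by a multiple of
$p_T$, so $A(t_n,h_n)\to A(t,h)$. The functional $D$ is convex and norm-continuous,
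hence weakly lower semicontinuous. Thus $(t,h)$ maximizes $\Psi$, and $D(h)>0$. We
fix this pair and write $\lambda,p,q,g,Y$ for $\lambda(t),p_t,q_t,g_t,Y_t$.

\paragraph{Step 2: Optimality in $t$.}
Both $p$ and $q$ solve the heat equation, so by the chain rule $w=p\,\Phi(q/p)$
satisfies
\[
\partial_tw=\tfrac12\Delta w-\tfrac12\,p\,\Phi''(g)|\nabla g|^2.
\]
Since $g\in[1/M,M]$, the functions $|\partial_tw|$, $|\nabla w|$ and
$p|\nabla g|^2$ are at most a multiple of $p_{2T}$, locally uniformly in $t$. For
the last one, Cauchy--Schwarz gives
$p|\nabla g|^2\le M^2\,\E[(|\nabla\varphi_t|^2/\varphi_t)(y-F(X))]$. Hence $\Delta w$
is integrable with integral zero, and we obtain de Bruijn's identity
\[
\partial_tA(t,h)=-\tfrac12J,\qquad J:=\E\big[\Phi''(g(Y))\,|\nabla g(Y)|^2\big].
\]
At a maximum over $(0,T]$ we have $\partial_t\Psi\ge0$, which reads
\begin{equation}\label{eq:time}
\lambda^2J\le2c\,D(h).
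\end{equation}

\paragraph{Step 3: Optimality in $h$.}
Let $u=\Phi'(g)$, a bounded $C^1$ function, and let
\[
v(x)=\E[u(Y)\mid X=x]=\E\big[(u*\varphi_t)(F(x))\big].
\]
For $\tilde h\in\cH$ with output ratio $\tilde g$, convexity of $\Phi$ gives
\[
A(t,\tilde h)-A(t,h)\ge\E\big[u(Y)\,(\tilde g-g)(Y)\big]=\E_\rho\big[v\,(\tilde h-h)\big].
\]
So $h$ also maximizes $\tilde h\mapsto\E_\rho[\lambda v\tilde h-\Phi(\tilde h)]$
over $\cH$. This problem can be solved pointwise. For $r\in\R$, let $h_r(x)$ be the
unique maximizer of $z\mapsto(\lambda v(x)-r)z-\Phi(z)$ on $[1/M,M]$, that is,
\[
\Phi'(h_r)=\lambda v-r\quad\text{clipped to the interval }[\Phi'(1/M),\Phi'(M)].
\]
As $r$ increases, $\E_\rho h_r$ moves continuously from $M$ to $1/M$, so
$h_r\in\cH$ for some $r$. By uniqueness of the pointwise maximizer, $h=h_r$ almost
surely, and we take this version of $h$.

The function $u*\varphi_t$ has a bounded continuous gradient, and
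$|\nabla(u*\varphi_t)|\le|\nabla u|*\varphi_t$. Since $F$ is $\kappa$-Lipschitz and
clipping is $1$-Lipschitz, $v$ and $h$ are Lipschitz, and for almost every $x$,
\begin{equation}\label{eq:space}
\Phi''(h(x))\,|\nabla h(x)|\le\lambda|\nabla v(x)|
\le\lambda\kappa\,\E\big[\,|\nabla u(Y)|\ \big|\ X=x\big].
\end{equation}

\paragraph{Step 4: The contradiction.}
Square \eqref{eq:space} and use Cauchy--Schwarz conditionally on $X$. Then use
Jensen's inequality for the concave function $1/\Phi''$ conditionally on $Y$,
recalling that $\E[h(X)\mid Y]=g(Y)$. This gives
\[
\E_\rho\big[\Phi''(h)|\nabla h|^2\big]
\le\lambda^2\kappa^2\,\E\bigg[\frac{|\nabla u(Y)|^2}{\Phi''(h(X))}\bigg]
\le\lambda^2\kappa^2\,\E\bigg[\frac{|\nabla u(Y)|^2}{\Phi''(g(Y))}\bigg]
=\lambda^2\kappa^2J.
\]
By \eqref{eq:time}, the right side is at most $2c\kappa^2D(h)<2\beta D(h)$. This
contradicts \eqref{eq:PSI} and proves \eqref{eq:claim}. \qed

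\section{Proof of Lemma~\ref{lem:back}}\label{app:backward}

\paragraph{Part (a).}
Run the Langevin dynamics with target $\bR_s(y,\cdot)$, using the same Brownian
motion for every $y$:
\[
\mathrm d\xi^y_r=-\nabla f(\xi^y_r)\D r-s^{-1}(\xi^y_r-y)\D r+\sqrt2\D W_r,
\qquad\xi_0^y=0.
\]
The difference $\zeta_r=\xi_r^y-\xi_r^{y'}$ is differentiable in $r$, and
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dr}|\zeta_r|^2
\le-(\alpha+s^{-1})|\zeta_r|^2+s^{-1}|y-y'|\,|\zeta_r|.
\]
Hence $|\zeta_r|$ never exceeds $|y-y'|/(1+\alpha s)$. Coupling in the same way with
a stationary copy shows that $\xi_r^y$ converges in law to $\bR_s(y,\cdot)$ as
$r\to\infty$. By the Arzel\`a--Ascoli theorem, the laws of the maps
$y\mapsto\xi_r^y$, $r\in\mathbb N$, are tight for locally uniform convergence. Any
subsequential limit is the required random map.

\paragraph{Part (b).}
Fix $\theta\in(0,1)$. Let $\bK_s$ be the kernel that sends $y$ to
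$\theta y+(1-\theta)x$ with $x\sim\bR_s(y,\cdot)$. By part (a), it is Lipschitz with
constant $\theta+\frac{1-\theta}{1+\alpha s}=\frac{1+\alpha\theta s}{1+\alpha s}$. We
claim that
\begin{equation}\label{eq:bridge}
\bR_s=\bK_s\,\bH_{\theta(1-\theta)s}\,\bR_{\theta s}.
\end{equation}
Indeed, the Brownian bridge identity
\[
\varphi_s(y-x)\,\varphi_{\theta(1-\theta)s}\big(z-\theta y-(1-\theta)x\big)
=\varphi_{(1-\theta)s}(y-z)\,\varphi_{\theta s}(z-x)
\]
shows that $\bK_s\bH_{\theta(1-\theta)s}$ has transition density
$\varphi_{(1-\theta)s}(y-z)\,(\nu*\varphi_{\theta s})(z)/(\nu*\varphi_s)(y)$.
Multiplying by $\bR_{\theta s}(z,x)$ and integrating over $z$ gives $\bR_s(y,x)$.

Put $s_j=\theta^j\eta$, and expand $\bP\bR_\eta$ by applying \eqref{eq:bridge} $N$
times. The $j$th noise has variance $\theta(s_{j-1}-s_j)$, and the kernel that
precedes it is Lipschitz with constant $\kappa(1+\alpha s_j)/(1+\alpha\eta)$. By
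Lemma~\ref{lem:main} and data processing,
\[
\Lambda(\bP\bR_\eta)\ge\Lambda(\bP)+\frac{\beta(1+\alpha\eta)^2}{\kappa^2}
\sum_{j=1}^N\frac{\theta(s_{j-1}-s_j)}{(1+\alpha s_j)^2}.
\]
The sum is at least $\theta\int_{s_N}^\eta(1+\alpha r)^{-2}\D r$, which tends to
$\eta/(1+\alpha\eta)$ as $N\to\infty$ and then $\theta\to1$. \qed

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

For $\delta>0$ let $\Phi_\delta(x)=\psi(x-1)$, where $\psi(0)=\psi'(0)=0$ and
$\psi''(z)=(|z|+\delta)^{-1/2}$. As $\delta\downarrow0$, $\psi(z)$ increases to
$\frac43|z|^{3/2}$.

\paragraph{A $\Phi_\delta$-Sobolev inequality, uniformly in $\delta$.}
Let $\omega'=\sqrt{\psi''}$. For $a,b\in\R$ put $K=\max\{|a|,|b|\}+\delta$. From
$\psi'(z)=2z/(\sqrt{|z|+\delta}+\sqrt\delta)$, treating equal and opposite signs
separately, we get $|\psi'(a)-\psi'(b)|\le4|a-b|K^{-1/2}$. Also
$|\omega(a)-\omega(b)|\ge|a-b|K^{-1/4}$. Hence
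\[
\psi(a)-\psi(b)-\psi'(b)(a-b)\le(a-b)(\psi'(a)-\psi'(b))\le4(\omega(a)-\omega(b))^2.
\]
Let $\rho=\N(0,\sigma^2)$ with $\sigma^2\le2$, and let $\E_\rho h=1$. Take $a=h-1$,
choose $b$ with $\omega(b)=\E_\rho\,\omega(h-1)$, and average. Since
$b\psi'(b)\ge\psi(b)$, the Gaussian Poincar\'e inequality gives
\[
\E_\rho[\Phi_\delta(h)]\le4\,\mathrm{Var}_\rho\big(\omega(h-1)\big)
\le8\,\E_\rho\big[\Phi_\delta''(h)\,|h'|^2\big].
\]
So \eqref{eq:PSI} holds with $\beta=1/16$ for every $\delta$.

\paragraph{Slow decay.}
Let $(X,Y)$ be standard normal variables with correlation $r\in(0,1)$, and let
$L_r$ be their joint density with respect to $\nu\otimes\nu$. As
$\delta\downarrow0$, $\mathsf{MI}_{\Phi_\delta}(X;Y)$ increases to
$\mathsf M(r)=\frac43\E_{\nu\otimes\nu}|L_r-1|^{3/2}$. This is finite, because
$\E_{\nu\otimes\nu}L_r^2=1/(1-r^2)$. H\"older's inequality applied to
$r=\E_{\nu\otimes\nu}[(L_r-1)xy]$ gives $\mathsf M(r)\ge c_0r^{3/2}$ for an absolute
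constant $c_0>0$.

Start each chain from its stationary law, and take $s=\ell=1$. For ULA take
$\eta=1/2$. For the Proximal Sampler take $\eta$ so large that
$(1+\eta/16)^2>(1+\eta)^{3/2}$. Each chain is then a stationary Gaussian process
with variance at most $2$, and $X_0$ and $X_k$ have correlation $r^k$, where
$r=e^{-1}$, $1/2$ and $(1+\eta)^{-1}$ respectively. Suppose the bound of
\citet{LMW} held for every $\Phi_\delta$. Since the optimal constant is at least
$1/16$, letting $\delta\downarrow0$ would give $\mathsf M(r^k)\le C\varrho^k$ for
all $k\ge1$, with $C<\infty$ and $\varrho=e^{-2}$, $1/4$ and $(1+\eta/16)^{-2}$
respectively. In each case $\varrho<r^{3/2}$, which contradicts
$\mathsf M(r^k)\ge c_0r^{3k/2}$. \qed

\begin{thebibliography}{99}

\bibitem[Altschuler and Chewi(2024)]{AC}
J.~M. Altschuler and S.~Chewi.
Shifted composition I: Harnack and reverse transport inequalities.
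\emph{IEEE Transactions on Information Theory}, 2024. arXiv:2311.14520.

\bibitem[Ambrosio et~al.(2008)]{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, second edition, 2008.

\bibitem[Caputo et~al.(2024)]{CMS}
P.~Caputo, F.~M\"unch, and J.~Salez.
Entropy and curvature: beyond the Peres--Tetali conjecture.
arXiv:2401.17148, 2024.

\bibitem[Caputo and Salez(2026)]{CS}
P.~Caputo and J.~Salez.
Entropy factorization via curvature.
\emph{Journal of Functional Analysis}, 291:111498, 2026.

\bibitem[Chafa\"i(2004)]{Chafai}
D.~Chafa\"i.
Entropies, convexity, and functional inequalities: on $\Phi$-entropies and
$\Phi$-Sobolev inequalities.
\emph{Journal of Mathematics of Kyoto University}, 44, 2004.

\bibitem[Chen et~al.(2022)]{CCSW}
Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono.
Improved analysis for a proximal algorithm for sampling.
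In \emph{Conference on Learning Theory}, pages 2984--3014, 2022.

\bibitem[Feldman et~al.(2018)]{FMTT}
V.~Feldman, I.~Mironov, K.~Talwar, and A.~Thakurta.
Privacy amplification by iteration.
In \emph{IEEE Symposium on Foundations of Computer Science}, 2018.

\bibitem[Fontbona et~al.(2015)]{FGJ}
J.~Fontbona, N.~Gozlan, and J.-F. Jabir.
A variational approach to some transport inequalities.
arXiv:1508.07642, 2015.

\bibitem[Klartag and Ordentlich(2024)]{KO}
B.~Klartag and O.~Ordentlich.
The strong data processing inequality under the heat flow.
arXiv:2406.03427, 2024.

\bibitem[Lee et~al.(2021)]{LST}
Y.~T. Lee, R.~Shen, and K.~Tian.
Structured logconcave sampling with a restricted Gaussian oracle.
In \emph{Conference on Learning Theory}, pages 2993--3050, 2021.

\bibitem[Li and Zadik(2026)]{LZ}
S.~Li and I.~Zadik.
Functional inequalities from the fundamental limits of Bayesian estimation.
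arXiv:2611.05831, 2026.

\bibitem[Liang et~al.(2024)]{LMW}
J.~Liang, S.~Mitra, and A.~Wibisono.
Characterizing dependence of samples along the Langevin dynamics and algorithms
via contraction of $\Phi$-mutual information.
arXiv:2402.17067, 2024. Also in COLT 2025 and \emph{IEEE Transactions on
Information Theory}, 72(2), 2026. Statements quoted here are those of the arXiv
version accepted at COLT 2025.

\bibitem[Mitra and Wibisono(2025)]{MW}
S.~Mitra and A.~Wibisono.
Fast convergence of $\Phi$-divergence along the unadjusted Langevin algorithm and
proximal sampler.
In \emph{Algorithmic Learning Theory}, pages 846--869, 2025.

\bibitem[Polyanskiy and Wu(2025)]{PW}
Y.~Polyanskiy and Y.~Wu.
\emph{Information Theory: From Coding to Learning}.
Cambridge University Press, 2025.

\bibitem[Raginsky(2016)]{Raginsky}
M.~Raginsky.
Strong data processing inequalities and $\Phi$-Sobolev inequalities for discrete
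channels.
\emph{IEEE Transactions on Information Theory}, 62(6):3355--3389, 2016.

\end{thebibliography}

\end{document}
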